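\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\allowdisplaybreaks
\newcommand{\B}{\mathcal{B}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\sL}{\mathsf{L}}
\newcommand{\sR}{\mathsf{R}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\pa}[2]{\langle #1,#2\rangle}
\begin{document}
\title[Heat content asymptotics of all orders]{Heat content asymptotics of all
orders with transmittal and transfer boundary conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We give a closed formula for every heat content coefficient $\beta_n$ of an
operator of Laplace type with transmittal or transfer boundary conditions. Any
number of manifolds may meet along the interface, and their metrics need not
agree there. The formula also covers Dirichlet, Robin, mixed, and spectral
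boundary conditions. For real analytic data and local boundary conditions, we
prove the sharp bound $|\beta_n|\le C^{n+1}\Gamma(1+\frac n2)$ and a matching
remainder estimate.
\newline Subject Classification: 58J35, 58J50, 35K20
\end{abstract}
\maketitle

\section{Introduction}\label{S1}

Throughout this paper, $D$ is an operator of Laplace type on a vector bundle $V$
over a compact Riemannian manifold $M$ of dimension $m$ with smooth boundary.
The manifold may be disconnected, and the rank of $V$ may vary from one component
to another. Given a boundary operator $\B$, an initial temperature
$\phi\in C^\infty(V)$, and a specific heat $\rho\in C^\infty(V^*)$, the heat
content is
$$\beta(t):=\int_Me^{-tD_\B}\phi\cdot\rho .$$
Our subject is the expansion
\begin{equation}\label{expansion}
\beta(t)\sim\sum_{n\ge0}\beta_n(\phi,\rho,D,\B)\,t^{n/2}
\quad\text{as }t\downarrow0 .
\end{equation}

One notation will serve for all our boundary conditions. Let $\Pi_R$ and
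$\Pi_D=1-\Pi_R$ be complementary linear projections of
$C^\infty(V|_{\partial M})$, and let $S=\Pi_RS\Pi_R$ be a linear map of this
space. These maps need not be local. We only ask that they have transposes
$\tilde\Pi_R$, $\tilde\Pi_D$, $\tilde S$ on $C^\infty(V^*|_{\partial M})$ for the
pairing $\pa fh:=\int_{\partial M}f\cdot h$. Write $\phi_{;m}=\nabla_m\phi$ for
the inward normal derivative, taken with the connection determined by $D$, and set
\begin{equation}\label{B}
\B\phi:=\Pi_D(\phi|_{\partial M})\oplus\Pi_R(\phi_{;m}+S\phi)|_{\partial M}.
\end{equation}
The choices $\Pi_R=0$ and $\Pi_R=1$ give Dirichlet and Robin conditions. We call
$(D,\B)$ {\it well posed} if there is an operator $D_\B$ on $L^2(V)$ which agrees
with $D$ on the smooth sections satisfying $\B\phi=0$, and such that $-D_\B$
generates a strongly continuous semigroup. In Section \ref{S2}, we establish
(\ref{expansion}) and compute all its coefficients under this hypothesis alone;
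see Theorem \ref{main}.

The two cases which motivate this paper arise when $M=M_1\sqcup\dots\sqcup M_s$
and each $\partial M_\mu$ is identified with one closed manifold $\Sigma$. A
subscript $\mu$ will denote restriction to $M_\mu$. We assume no relation between
the metrics which the $M_\mu$ induce on $\Sigma$.

Suppose first that the bundles $V_\mu|_\Sigma$ are identified with one bundle
$V_\Sigma$. Fix positive smooth functions $\kappa_\mu$ on $\Sigma$ and an
endomorphism $U$ of $V_\Sigma$. The {\it transmittal} conditions $\B_1\phi=0$ are
\begin{equation}\label{B1}
\phi_1=\dots=\phi_s\quad\text{and}\quad
\sum_\mu\kappa_\mu\phi_{\mu;m}=U\phi_1\quad\text{on }\Sigma .
\end{equation}
The {\it transfer} conditions $\B_2\phi=0$ need no identification of the bundles.
They are defined by bundle maps
$S_{\mu\mu'}:V_{\mu'}|_\Sigma\to V_\mu|_\Sigma$ and read
\begin{equation}\label{B2}
\phi_{\mu;m}+\sum_{\mu'}S_{\mu\mu'}\phi_{\mu'}=0
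\quad\text{on }\Sigma\text{ for }1\le\mu\le s .
\end{equation}
Gilkey and Kirsten \cite{GK} found $\beta_n$ for $n\le3$ for both conditions,
assuming that $s=2$, that $\kappa_1=\kappa_2=1$, and that the two metrics agree on
$\Sigma$. To our knowledge, no higher coefficient has been determined in that
generality. We remove all these restrictions. Section \ref{S3} treats $\B_1$:
Theorem \ref{transmittal} gives $\beta_n$ for every $n$ and writes out the cases
$n\le5$. Section \ref{S4} treats $\B_2$: Theorem \ref{transfer} gives $\beta_n$
for every $n$ and writes out the cases $n\le7$.

Once all the coefficients are available, one can ask how fast they grow and how
well the series approximates $\beta(t)$. Section \ref{S5} answers these questions
for real analytic data. By Theorem \ref{analytic}, the growth is at most
$C^{n+1}\Gamma(1+\frac n2)$, this rate is attained, and a suitable truncation of
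the series has error $O(e^{-c/t})$.

There is a physical reason to let the metric jump. Let two media in
$(\mathbb R^m,g)$ have diffusivities $\sigma_+^2$ and $\sigma_-^2$. The operators
which govern their temperatures are of Laplace type for the metrics
$\sigma_\pm^{-2}g$, and these agree on the interface only if $\sigma_+=\sigma_-$.
Perfect contact between the media leads to (\ref{B1}), and contact with a thermal
resistance leads to (\ref{B2}). The first terms for this problem were studied by
Bardos, Grebenkov, and Rozanova-Pierrat \cite{BGR}; we return to it in Theorem
\ref{media}.

\section{Dirichlet, Robin, and mixed boundary conditions}\label{S2}

We use the conventions of \cite{G,GK}. Thus $D=-(\Tr\nabla^2+E)$ for a unique
connection $\nabla$, with curvature $\Omega$, and a unique endomorphism $E$. The
transpose $\tilde D$ is defined in the same way by the dual connection and by
$E^*$. Indices $a,b$ are tangential, the index $m$ refers to the inward unit
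normal, and repeated tensor indices are summed. The symbols `;' and `:' denote
covariant differentiation on $M$ and on $\partial M$. The second fundamental form
is $L_{ab}=\delta_{ab}$ for the unit ball, and $R_{1221}=1$ on the unit sphere.

For the classical boundary conditions, the coefficients have mostly been found one
order at a time by invariance theory. One has $\beta_n$ for $n\le4$ with Dirichlet
conditions, for $n\le6$ with Robin conditions, and for $n\le3$ with mixed
conditions; see \cite{BDG,BG} and \cite[Chapter 2]{G}. For general $n$, the leading
terms of the odd coefficients are given in \cite{BGK}. The closest predecessor of
Theorem \ref{main} is the recursion of Savo \cite{S}, which yields the whole
Dirichlet series for the scalar Laplacian with $\rho=1$.

Our tools are classical. We use a boundary layer construction in the manner of
Vishik and Lyusternik \cite{VL}, and the resulting identity (\ref{krein}) is a
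formal version of Krein's resolvent formula. The series $\Lambda$ below is the
operator valued analogue of the expansion of the Weyl--Titchmarsh function
\cite{CG}. Binomial sums similar to (\ref{c}) were obtained for the KdV hierarchy
by Avramidi and Schimming \cite{AS}.

Let $r\in[0,\epsilon]$ be the distance to $\partial M$ on a collar. We trivialize
$V$ along the normal geodesics by parallel transport, so that
$\nabla_m=\partial_r$. The volume element is $J\,dr$ times that of $\partial M$,
where $J=1$ at $r=0$. Put $\ell:=-\partial_r\log J$; then $\ell=L_{aa}$ at $r=0$.
We have $D=-\partial_r^2+\ell\partial_r+T(r)-E$, where $T(r)$ is the Bochner
Laplacian of the level set of $r$. Hence
\begin{equation}\label{H}
\begin{aligned}
&H:=J^{1/2}DJ^{-1/2}=-\partial_r^2+Q(r),\quad\text{where}\\
&Q(r):=J^{1/2}T(r)J^{-1/2}+W\quad\text{and}\quad
W:=\tfrac14\ell^2-\tfrac12\partial_r\ell-E .
\end{aligned}
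\end{equation}
The Taylor coefficients $Q_j:=\partial_r^jQ(0)$ are differential operators of
order at most two on $\partial M$. Lemma \ref{Q} expresses them in geometric terms.

For $j_1,\dots,j_q\ge0$, define the positive integer
\begin{equation}\label{c}
c(j_1,\dots,j_q):=\sum_{n_1,\dots,n_{q-1}}\ \prod_{i=1}^{q-1}\binom{n_i+j_i}{j_i},
\end{equation}
where $n_q:=0$ and the sum is over $1\le n_i\le n_{i+1}+j_{i+1}+1$. In particular
$c(j_1)=1$. Set $\Lambda_0:=1$, $\Lambda_1:=-\frac12L_{aa}$, and, for $p\ge2$,
\begin{equation}\label{Lambda}
\Lambda_p:=2^{1-p}\sum_{q\ge1}(-1)^{q-1}\sum_{j_1+\dots+j_q=p-2q}
c(j_1,\dots,j_q)\,Q_{j_1}\cdots Q_{j_q}.
\end{equation}
For example, $\Lambda_2=\frac12Q_0$, $\Lambda_3=\frac14Q_1$, and
$\Lambda_4=\frac18(Q_2-Q_0^2)$. The boundary condition enters through the operators
$$A_1:=S+\tfrac12\Pi_RL_{aa}\Pi_R,\qquad A_p:=-\Pi_R\Lambda_p\Pi_R\quad(p\ge2),$$
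\begin{equation}\label{G}
G_0:=\Pi_R,\qquad G_p:=\sum_{q\ge1}\
\sum_{\substack{p_1+\dots+p_q=p\\ p_1,\dots,p_q\ge1}}A_{p_1}\cdots A_{p_q}
\quad(p\ge1),
\end{equation}
and through the following sections over $\partial M$:
\begin{equation}\label{data}
\begin{aligned}
&d_i:=\Pi_D(-D)^i\phi,\qquad b_i:=\Pi_R(\nabla_m+S)(-D)^i\phi,\\
&z_j:=b_{j/2}+\sum_{p+2i=j+1}\Pi_R\Lambda_pd_i .
\end{aligned}
\end{equation}
Here $b_{j/2}:=0$ for $j$ odd, and summation indices are non-negative integers
unless we say otherwise. We define $\tilde d_i$, $\tilde b_i$, $\tilde z_j$ from
$\rho$ in the same way, using the dual connection and the transposes of $D$,
$\Pi_D$, $\Pi_R$, $S$, and $\Lambda_p$.

\begin{theorem}\label{main}
Let $(D,\B)$ be well posed.
\begin{enumerate}
\item The heat content has a complete asymptotic expansion {\rm(\ref{expansion})}.
\item For every $n\ge0$,
$$\Gamma(1+\tfrac n2)\,\beta_n=I_n-\sum_{p+2i+2j=n-1}\pa{\Lambda_pd_i}{\tilde d_j}
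+\sum_{p+i+j=n-3}\pa{G_pz_i}{\tilde z_j}.$$
Here $I_n=0$ for $n$ odd, while for $n$ even
$$I_n=\int_M(-D)^{n/2}\phi\cdot\rho+\sum_{2i+2j=n-2}
\big\{\pa{b_i}{(-\tilde D)^j\rho}-\pa{d_i}{((-\tilde D)^j\rho)_{;m}}\big\}.$$
\end{enumerate}
\end{theorem}

We first identify $\Lambda:=\sum_p\Lambda_pk^{1-p}$ as the formal
Dirichlet-to-Neumann operator of $D+k^2$.

\begin{lemma}\label{DN}
Let $F$ be a formal power series in $k^{-1}$ whose coefficients are smooth sections
over the collar. If $(2k\partial_r+H)F=0$, then
$$(k-\tfrac12L_{aa}-\partial_r)F|_{r=0}=\Lambda(F|_{r=0}).$$
\end{lemma}

Put $f_n:=\partial_r^nF|_{r=0}$. Differentiating the equation $n-1$ times gives
$$2kf_n=f_{n+1}-\sum_j\binom{n-1}jQ_jf_{n-1-j}\qquad(n\ge1).$$
We eliminate the first term on the right repeatedly and obtain
\begin{equation}\label{step}
f_n=-\sum_{\substack{n',\,j\ge0\\ n'+j\ge n-1}}(2k)^{n-n'-j-2}
\binom{n'+j}jQ_jf_{n'}\qquad(n\ge1).
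\end{equation}
Start with $n_0=1$, and substitute (\ref{step}) into itself until the index $0$ is
reached. Each substitution contributes at least one factor $k^{-1}$, so the process
converges formally. The terms with $q$ steps are labelled by $j_1,\dots,j_q\ge0$,
by $n_1,\dots,n_{q-1}\ge1$, and by $n_q=0$, subject to $n_i\le n_{i+1}+j_{i+1}+1$.
The powers of $2k$ telescope to $(2k)^{1-2q-j_1-\dots-j_q}$, and the sign is
$(-1)^q$. Thus $-f_1=\sum_{p\ge2}\Lambda_pk^{1-p}f_0$, which proves Lemma
\ref{DN}. \qed

\medskip
We turn to the proof of Theorem \ref{main}. Choose $\lambda_0\ge1$ so that
$\|e^{-tD_\B}\|\le Ce^{(\lambda_0-1)t}$. From now on
$\operatorname{Re}k^2\ge\lambda_0$ and $\operatorname{Re}k>0$. Then $|k|\ge1$,
$\operatorname{Re}k\ge|k|/\sqrt2$, and $\|(D_\B+k^2)^{-1}\|\le C$. We shall expand
$$\RR(k):=\int_0^\infty e^{-k^2t}\beta(t)\,dt=\int_M(D_\B+k^2)^{-1}\phi\cdot\rho .$$

Let $w_{2i}:=(-D)^i\phi$, and let $w_j:=0$ for $j$ odd. Define sections $F_j$ over
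the collar by $F_{-1}:=0$ and
\begin{equation}\label{F}
\begin{aligned}
F_j:={}&\big\{-\Pi_Dw_j+\Pi_R(\nabla_m+S)w_{j-1}\\
&\quad+\Pi_R(\partial_r+\tfrac12L_{aa}+S)F_{j-1}\big\}\big|_{r=0}
-\tfrac12\int_0^rHF_{j-1}\,dr' .
\end{aligned}
\end{equation}
Form the series $w:=\sum_{j\ge0}w_jk^{-j-2}$ and $F:=\sum_{j\ge0}F_jk^{-j-2}$, and
denote their sums over $j\le N$ by $w^{[N]}$ and $F^{[N]}$. Define $\tilde w$ from
$\rho$ and $\tilde D$ in the same way as $w$. Fix a smooth function $\theta(r)$
with values in $[0,1]$, equal to $1$ on $[0,\epsilon/2]$ and supported in
$[0,\epsilon)$. Put
\begin{gather*}
v_N:=\theta e^{-kr}J^{-1/2}F^{[N]},\qquad
\eta_N:=r\theta\,\Pi_R(F_{N+1}|_{r=0}),\\
u_N:=w^{[N]}+v_N-k^{-N-2}\eta_N .
\end{gather*}
By (\ref{F}), $\Pi_D(w_j+F_j)=0$ on $\partial M$. The same equation shows that
$\Pi_R(\nabla_m+S)(w^{[N]}+v_N)$ telescopes on $\partial M$ to
$k^{-N-2}\Pi_RF_{N+1}$, and this is cancelled by the last term of $u_N$. Hence
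$\B u_N=0$. Since $w_{j+2}=-Dw_j$ and $2\partial_rF_j=-HF_{j-1}$, we also have
\begin{equation}\label{error}
\begin{aligned}
(D+k^2)w^{[N]}&=\phi-k^{-N-1}w_{N+1}-k^{-N-2}w_{N+2},\\
(D+k^2)v_N&=e^{-kr}J^{-1/2}\big\{k^{-N-2}\theta HF_N
-\theta''F^{[N]}-2\theta'(\partial_r-k)F^{[N]}\big\}.
\end{aligned}
\end{equation}
The terms containing $\theta'$ or $\theta''$ are exponentially small. Thus
$(D+k^2)u_N=\phi+O(|k|^{-N})$ uniformly on $M$, and the bound on the resolvent gives
\begin{equation}\label{approx}
\RR(k)=\int_M(w^{[N]}+v_N)\cdot\rho+O(|k|^{-N}).
\end{equation}

Next, $\rho=(\tilde D+k^2)\tilde w^{[N]}+O(|k|^{-N})$ and
$(D+k^2)v_N=O(|k|^{-N})$. Green's formula therefore yields
$$\int_Mv_N\cdot\rho=\pa{v_N}{\tilde w^{[N]}_{;m}}-\pa{v_{N;m}}{\tilde w^{[N]}}
+O(|k|^{-N}).$$
Let $f:=F|_{r=0}$. As $(2k\partial_r+H)F=0$ and $N$ is arbitrary, Lemma \ref{DN}
gives the asymptotic expansion
\begin{equation}\label{green}
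\RR(k)\sim\int_Mw\cdot\rho+\pa f{\tilde w_{;m}}+\pa{\Lambda f}{\tilde w}.
\end{equation}

It remains to find $f$. Put $d:=\sum d_ik^{-2i-2}$ and $b:=\sum b_ik^{-2i-2}$. Then
$z:=b+\Pi_R\Lambda d$ equals $\sum z_jk^{-j-2}$; we define $\tilde d$, $\tilde b$,
$\tilde z$ similarly. By Lemma \ref{DN}, equation (\ref{F}) at $r=0$ says that
\begin{equation}\label{f}
\Pi_Df=-d\quad\text{and}\quad\Pi_R(\Lambda-S)f=b .
\end{equation}
On the range of $\Pi_R$, the operator
$\Pi_R(\Lambda-S)\Pi_R=k(\Pi_R-\sum_{p\ge1}A_pk^{-p})$ has the formal inverse
$G:=\sum G_pk^{-p-1}$. Since $Sd=0$, we conclude that $f=Gz-d$. We add
$\pa{Sf}{\tilde w}$ to the first boundary term of (\ref{green}), subtract it from
the second, and use (\ref{f}):
\begin{align*}
\pa f{\tilde w_{;m}+\tilde S\tilde w}&=\pa{Gz}{\tilde b}-\pa d{\tilde w_{;m}},\\
\pa{(\Lambda-S)f}{\tilde w}&=\pa b{\tilde w}+\pa{\Lambda(Gz-d)}{\tilde d}.
\end{align*}
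Consequently
\begin{equation}\label{krein}
\RR(k)\sim\int_Mw\cdot\rho+\pa b{\tilde w}-\pa d{\tilde w_{;m}}
-\pa{\Lambda d}{\tilde d}+\pa{Gz}{\tilde z}.
\end{equation}
The coefficient of $k^{-n-2}$ in (\ref{krein}) is the right hand side of the formula
in assertion (2). Define $\beta_n$ by that formula, and let
$$e_N(t):=\beta(t)-\sum_{n<N}\beta_nt^{n/2}\qquad(N\ge1).$$
The Laplace transform of $t^{n/2}$ at $k^2$ is $\Gamma(1+\frac n2)k^{-n-2}$. So
there are constants $B_N$ with
\begin{equation}\label{BN}
\Big|\int_0^\infty e^{-k^2t}e_N(t)\,dt\Big|\le B_N|k|^{-N-2}.
\end{equation}
This bound is integrable on vertical lines in the $k^2$ plane, and $e_N$ is
continuous. We invert the transform on the line $\operatorname{Re}k^2=N/t$. Since
$\int_{\mathbb R}(1+x^2)^{-3/4}dx<2\pi$, we obtain
\begin{equation}\label{tauber}
|e_N(t)|\le B_Ne^N(t/N)^{N/2}\quad\text{for }0<t\le1/\lambda_0 .
\end{equation}
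Theorem \ref{main} follows. \qed

\medskip
We now compute the $Q_j$. Let $\sL=(L_{ab})$ and $\sR=(R_{ammb})$ be taken on the
level sets of $r$, in an orthonormal frame which is parallel along the normal
geodesics. A prime denotes $\partial_r$. The Riccati equation $\sL'=\sL^2+\sR$ and
the identity $\ell=\Tr\sL$ give
\begin{gather*}
\ell'=\Tr(\sL^2+\sR),\qquad\ell''=\Tr(2\sL^3+2\sL\sR+\sR'),\\
\ell'''=\Tr(6\sL^4+8\sL^2\sR+2\sR^2+2\sL\sR'+\sR'').
\end{gather*}
These determine $W$ and its derivatives
$$W'=\tfrac12(\ell\ell'-\ell'')-E_{;m},\qquad
W''=\tfrac12\{(\ell')^2+\ell\ell''-\ell'''\}-E_{;mm}.$$
On $\partial M$, put
$$\alpha_a':=\tfrac12\ell_{:a}+\Omega_{ma},\qquad
\alpha_a'':=\tfrac12(\ell')_{:a}+\Omega_{ma;m}-L_{ab}\Omega_{mb}.$$
Define $\tilde\alpha_a'$ and $\tilde\alpha_a''$ by replacing $\Omega$ with
$-\Omega^*$.

\begin{lemma}\label{Q}
For sections $f$ of $V|_{\partial M}$ and $h$ of $V^*|_{\partial M}$, we have:
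\begin{enumerate}
\item $\pa{Q_0f}h=\int_{\partial M}\{f_{:a}\cdot h_{:a}+Wf\cdot h\}$.
\smallskip
\item $\pa{Q_1f}h=\int_{\partial M}\{2L_{ab}f_{:a}\cdot h_{:b}
+\alpha_a'f\cdot h_{:a}+f_{:a}\cdot\tilde\alpha_a'h+W'f\cdot h\}$.
\smallskip
\item $\pa{Q_2f}h=\int_{\partial M}\{(6\sL^2+2\sR)_{ab}f_{:a}\cdot h_{:b}
+2\alpha_a'f\cdot\tilde\alpha_a'h+W''f\cdot h$
\smallbreak
$\qquad+(\alpha_a''+4L_{ab}\alpha_b')f\cdot h_{:a}
+f_{:a}\cdot(\tilde\alpha_a''+4L_{ab}\tilde\alpha_b')h\}$.
\end{enumerate}
\end{lemma}

Use coordinates on $\partial M$, and let $\omega_a(r)$ be the difference of the
connection forms at the levels $r$ and $0$. Put
$\alpha_a:=-\frac12\partial_a\log J+\omega_a$ and
$\tilde\alpha_a:=-\frac12\partial_a\log J-\omega_a^*$. Integration by parts on the
level set gives
\begin{equation}\label{form}
\pa{Q(r)f}h=\int_{\partial M}\big\{g^{ab}(r)(f_{:a}+\alpha_af)\cdot
(h_{:b}+\tilde\alpha_bh)+Wf\cdot h\big\}.
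\end{equation}
We have $\partial_r\omega_a=\Omega_{ma}$, $\nabla_m\partial_a=-L_a{}^b\partial_b$,
and $\partial_rg^{ab}=2L^{ab}$. At $r=0$, it follows that $\alpha_a=0$, that its
first two derivatives are the $\alpha_a'$ and $\alpha_a''$ defined above, and that
$\partial_r^2g^{ab}=(6\sL^2+2\sR)^{ab}$. Lemma \ref{Q} now follows by differentiating
(\ref{form}). The higher $Q_j$ are obtained from (\ref{form}) in the same way. \qed

\begin{remark}
Consider a local condition $P_0\phi=0$, $P_1\phi_{;m}+P_2\phi=0$, where
$P_0\oplus P_1$ is a bundle isomorphism and $P_2$ is a tangential differential
operator. It has the form (\ref{B}), with $\Pi_R$ the projection on $\ker P_0$ along
$\ker P_1$. Thus Theorem \ref{main} covers well posed mixed and oblique conditions.

It also covers the spectral conditions of \cite{GKP}. There $D=P^2$, where $P$ is of
Dirac type with normal symbol $\gamma_m$. One requires $\Pi\phi=\Pi P\phi=0$ on
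$\partial M$, for a pseudodifferential projection $\Pi$ with
$\Pi\gamma_m=\gamma_m(1-\Pi)$. This is (\ref{B}) with $\Pi_D=\Pi$, and the
realization is self-adjoint and non-negative. Hence the expansion without
logarithmic terms, which is taken as a hypothesis in \cite{GKP}, does exist.
\end{remark}

\section{The boundary operator $\B_1$}\label{S3}

A section over $\partial M$ is now an $s$-tuple $f=(f_\mu)$ of sections of
$V_\Sigma$. Fix a smooth positive density $dx$ on $\Sigma$, and let $\tau_\mu\,dx$
be the Riemannian density of $\partial M_\mu$. Put $\kappa:=\sum_\mu\kappa_\mu$, and
define
\begin{equation}\label{Pi}
\begin{aligned}
&(\Pi_Rf)_\mu:=\frac1\kappa\sum_{\mu'}\kappa_{\mu'}f_{\mu'},
&&S:=-\frac1\kappa U\Pi_R,\\
&(\tilde\Pi_Rh)_\mu:=\frac{\kappa_\mu}{\kappa\tau_\mu}\sum_{\mu'}\tau_{\mu'}h_{\mu'},
\qquad&&\tilde S:=-\frac1\kappa U^*\tilde\Pi_R .
\end{aligned}
\end{equation}
The second line gives the transposes of the first for the pairing
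$\pa fh=\sum_\mu\int_\Sigma f_\mu\cdot h_\mu\,\tau_\mu dx$. The operators $L_{aa}$,
$Q_j$, and $\Lambda_p$ act on each component separately. The first terms in
(\ref{G}) and (\ref{data}) are
\begin{gather*}
A_1=\Pi_R(\tfrac12L_{aa}-\kappa^{-1}U)\Pi_R,\qquad
z_0=b_0-\tfrac12\Pi_RL_{aa}d_0,\\
z_1=\tfrac12\Pi_RQ_0d_0,\qquad
z_2=b_1-\tfrac12\Pi_RL_{aa}d_1+\tfrac14\Pi_RQ_1d_0 .
\end{gather*}

\begin{theorem}\label{transmittal}
The pair $(D,\B_1)$ is well posed. For every $n$, the coefficient
$\beta_n(\phi,\rho,D,\B_1)$ is given by Theorem {\rm\ref{main}} with the operators
{\rm(\ref{Pi})}. In particular $\beta_0=\int_M\phi\cdot\rho$, and:
\begin{enumerate}
\item $\beta_1=-\frac2{\sqrt\pi}\pa{d_0}{\tilde d_0}$.
\smallskip
\item $\beta_2=-\int_MD\phi\cdot\rho+\pa{b_0}\rho-\pa{d_0}{\rho_{;m}}
+\frac12\pa{L_{aa}d_0}{\tilde d_0}$.
\smallskip
\item $\beta_3=\frac4{3\sqrt\pi}\{\pa{z_0}{\tilde z_0}-\pa{d_1}{\tilde d_0}
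-\pa{d_0}{\tilde d_1}-\frac12\pa{Q_0d_0}{\tilde d_0}\}$.
\smallskip
\item $\beta_4=\frac12\big\{\int_MD^2\phi\cdot\rho+\pa{b_1}\rho-\pa{b_0}{\tilde D\rho}
-\pa{d_1}{\rho_{;m}}+\pa{d_0}{(\tilde D\rho)_{;m}}$
\smallbreak
$\qquad+\sum_{i+j=1}\big(\pa{z_i}{\tilde z_j}+\frac12\pa{L_{aa}d_i}{\tilde d_j}\big)
+\pa{A_1z_0}{\tilde z_0}-\frac14\pa{Q_1d_0}{\tilde d_0}\big\}$.
\smallskip
\item $\beta_5=\frac8{15\sqrt\pi}\big\{\sum_{i+j=2}
\big(\pa{z_i}{\tilde z_j}-\pa{d_i}{\tilde d_j}\big)$
\smallbreak
$\qquad+\sum_{i+j=1}\big(\pa{A_1z_i}{\tilde z_j}-\frac12\pa{Q_0d_i}{\tilde d_j}\big)$
\smallbreak
$\qquad+\pa{(A_1^2-\frac12Q_0)z_0}{\tilde z_0}
-\frac18\pa{(Q_2-Q_0^2)d_0}{\tilde d_0}\big\}$.
\end{enumerate}
\end{theorem}

The equation $\Pi_D\phi=0$ says that the $\phi_\mu$ agree on $\Sigma$. Granted this,
$\Pi_R(\phi_{;m}+S\phi)=0$ is the second equation of (\ref{B1}). So (\ref{B1}) has
the form (\ref{B}).

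To see that it is well posed, fix a Hermitian metric $h_\Sigma$ on $V_\Sigma$, and
choose Hermitian metrics $h_\mu$ on $V_\mu$ with $\tau_\mu h_\mu=\kappa_\mu h_\Sigma$
on $\Sigma$. Let $\mathcal H:=\{v\in H^1(V):\Pi_Dv=0\}$. Suppose that $u$ is smooth,
that $\B_1u=0$, and that $v\in\mathcal H$. Integration by parts gives
$$\sum_\mu\int_{M_\mu}h_\mu(Du,v)=\sum_\mu\int_{M_\mu}
\{h_\mu(\nabla u,\nabla v)+h_\mu(P_\mu u,v)\}+\int_\Sigma h_\Sigma(Uu,v)\,dx,$$
where the $P_\mu$ are differential operators of order at most one. By the trace
inequality $\|u\|_{L^2(\partial M)}^2\le\varepsilon\|u\|_{H^1}^2
+C_\varepsilon\|u\|_{L^2}^2$, the right hand side is a densely defined, closed,
sectorial form with domain $\mathcal H$. The operator associated with such a form is
m-sectorial, and its negative generates a strongly continuous semigroup
\cite[Chapters VI and IX]{K}. This is the required realization. Assertions (1)--(5)
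follow from Theorem \ref{main} on substituting $\Lambda_0,\dots,\Lambda_4$,
$G_1=A_1$, and $G_2=A_1^2-\frac12\Pi_RQ_0\Pi_R$. \qed

\begin{remark}
Take two manifolds $M_\pm$ whose metrics agree on $\Sigma$, and take $\kappa_\pm=1$.
Write $[f]:=f_+-f_-$. Then $d_0=\frac12([\phi],-[\phi])$ and
$z_0=\frac12(\zeta,\zeta)$, where
$$\zeta:=\phi_{+;m}+\phi_{-;m}-\tfrac12U(\phi_++\phi_-)-\tfrac14[L_{aa}][\phi].$$
Assertion (3) becomes
$$\beta_3=\frac1{6\sqrt\pi}\int_\Sigma\big\{4\zeta\cdot\tilde\zeta+4[D\phi]\cdot[\rho]
+4[\phi]\cdot[\tilde D\rho]-(Q_0^++Q_0^-)[\phi]\cdot[\rho]\big\}.$$
On expanding this with Lemma \ref{Q}, one recovers the forty constants of
\cite[Theorem 3.2]{GK}. If moreover $U=0$ and all structures are smooth across
$\Sigma$, Theorem \ref{transmittal} gives all the coefficients for the heat flow out
of a compact domain of a closed manifold. The first few were found in \cite{BG2}.
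\end{remark}

Here is an example in which the metric jumps. Let $M_+$ be a smooth compact domain in
a flat torus with metric $g$, and let $M_-$ be the closure of its complement. Fix
constants $\sigma_\pm>0$, and put $\gamma:=\sigma_+\sigma_-/(\sigma_++\sigma_-)$. Let
$u$ solve $\partial_tu_\pm=\sigma_\pm^2\sum_i\partial_i^2u_\pm$ with initial value
$(1,0)$, where $u$ and the normal component of $\sigma^2\operatorname{grad}u$ are
continuous across $\Sigma$. In the next statement, volumes are taken with respect to
$g$, and $\sL$ is the second fundamental form of $M_+$.

\begin{theorem}\label{media}
As $t\downarrow0$,
\begin{align*}
\int_{M_+}u={}&\operatorname{vol}(M_+)
-\frac{2\gamma}{\sqrt\pi}\operatorname{vol}(\Sigma)\,t^{1/2}
+\frac{\gamma\sigma_+\sigma_-}{6\sqrt\pi}\,t^{3/2}
\int_\Sigma\{(\Tr\sL)^2+2\Tr\sL^2\}\\
&+\frac{\gamma\sigma_+\sigma_-(\sigma_+-\sigma_-)}{16}\,t^2
\int_\Sigma\{\Tr\sL\,\Tr\sL^2+2\Tr\sL^3\}+O(t^{5/2}).
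\end{align*}
\end{theorem}

This is problem (\ref{B1}) for the metrics $\sigma_\pm^{-2}g$, with
$\kappa_\pm=\sigma_\pm$, $U=0$, $\phi=(1,0)$, and $\rho=(\sigma_+^m,0)$. Let $Q_j$ and
$\Lambda_p$ refer to $(M_+,g)$, and let $\Lambda^\pm$ be the series for
$(M_\pm,\sigma_\pm^{-2}g)$. Passing to $M_-$ replaces $r$ by $-r$, and so multiplies
$\Lambda_p$ by $(-1)^p$. Rescaling the metric multiplies it by $\sigma_\pm^p$. Thus
$$\mathcal N_\pm:=\kappa_\pm\Lambda^\pm=\sigma_\pm k\sum_p(\pm\sigma_\pm/k)^p\Lambda_p .$$
Equation (\ref{f}) reads $f_-=f_++k^{-2}$ and $\mathcal N_+f_++\mathcal N_-f_-=0$.
By (\ref{green}),
$$\RR(k)\sim k^{-2}\operatorname{vol}(M_+)
-k^{-4}\int_\Sigma(\mathcal N_+^{-1}+\mathcal N_-^{-1})^{-1}1 .$$
Write $(\sum\Lambda_px^p)^{-1}=\sum Z_px^p$. The contributions of $Z_1$ to
$\mathcal N_+^{-1}$ and $\mathcal N_-^{-1}$ cancel, and we find
$$(\mathcal N_+^{-1}+\mathcal N_-^{-1})^{-1}=\gamma k\big\{1-\sigma_+\sigma_-Z_2k^{-2}
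-\sigma_+\sigma_-(\sigma_+-\sigma_-)Z_3k^{-3}+\dots\big\}.$$
With $\ell=\Tr\sL$, we have $Z_2=\frac14\ell^2-\frac12Q_0$ and
$Z_3=\frac18\ell^3-\frac14(Q_1+\ell Q_0+Q_0\ell)$. Lemma \ref{Q} gives
$$\int_\Sigma Z_21=\tfrac18\int_\Sigma(\ell^2+2\Tr\sL^2),\qquad
\int_\Sigma Z_31=\tfrac18\int_\Sigma(\ell\Tr\sL^2+2\Tr\sL^3).$$
Dividing the coefficient of $k^{-n-2}$ by $\Gamma(1+\frac n2)$ proves Theorem
\ref{media}. \qed

\medskip
For domains in $\mathbb R^m$, the expansion in \cite{BGR} stops at $O(t^{3/2})$, and
the absence of a term in $t$ is observed there. The coefficient of $t^{1/2}$ in the
arXiv version of that paper carries a further factor $1-e^{-4}$, which we do not find.

\section{The boundary operator $\B_2$}\label{S4}

Condition (\ref{B2}) is (\ref{B}) with $\Pi_R=1$ and $S=(S_{\mu\mu'})$. With
$\tau_\mu$ as in Section \ref{S3}, the transpose of $S$ has entries
$\tilde S_{\mu\mu'}=\tau_\mu^{-1}\tau_{\mu'}(S_{\mu'\mu})^*$. We now have
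$b_i=\B_2(-D)^i\phi$ and $\tilde b_i=(\nabla_m+\tilde S)(-\tilde D)^i\rho$. Put
$A:=S+\frac12L_{aa}$. Then (\ref{G}) gives $G_0=1$, $G_1=A$, and
\begin{align*}
G_2&=A^2-\tfrac12Q_0,\qquad G_3=A^3-\tfrac12(AQ_0+Q_0A)-\tfrac14Q_1,\\
G_4&=A^4-\tfrac12(A^2Q_0+AQ_0A+Q_0A^2)-\tfrac14(AQ_1+Q_1A)
+\tfrac38Q_0^2-\tfrac18Q_2 .
\end{align*}

\begin{theorem}\label{transfer}
The pair $(D,\B_2)$ is well posed. For every $n$,
$$\Gamma(1+\tfrac n2)\,\beta_n(\phi,\rho,D,\B_2)
=I_n+\sum_{p+2i+2j=n-3}\pa{G_pb_i}{\tilde b_j},$$
where $I_n=0$ for $n$ odd, while for $n$ even
$$I_n=\int_M(-D)^{n/2}\phi\cdot\rho+\sum_{2i+2j=n-2}\pa{b_i}{(-\tilde D)^j\rho}.$$
In particular:
\begin{enumerate}
\item $\beta_4=\frac12\{\int_MD^2\phi\cdot\rho+\pa{b_1}\rho-\pa{b_0}{\tilde D\rho}
+\pa{Ab_0}{\tilde b_0}\}$.
\smallskip
\item $\beta_5=\frac8{15\sqrt\pi}\{\pa{b_1}{\tilde b_0}+\pa{b_0}{\tilde b_1}
+\pa{G_2b_0}{\tilde b_0}\}$.
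\smallskip
\item $\beta_6=\frac16\{-\int_MD^3\phi\cdot\rho+\pa{b_2}\rho-\pa{b_1}{\tilde D\rho}
+\pa{b_0}{\tilde D^2\rho}$
\smallbreak
$\qquad+\pa{Ab_1}{\tilde b_0}+\pa{Ab_0}{\tilde b_1}+\pa{G_3b_0}{\tilde b_0}\}$.
\smallskip
\item $\beta_7=\frac{16}{105\sqrt\pi}\{\sum_{i+j=2}\pa{b_i}{\tilde b_j}
+\sum_{i+j=1}\pa{G_2b_i}{\tilde b_j}+\pa{G_4b_0}{\tilde b_0}\}$.
\end{enumerate}
\end{theorem}

The form argument of Section \ref{S3} applies with arbitrary Hermitian metrics
$h_\mu$, with form domain $H^1(V)$, and with boundary term
$-\sum_\mu\int_\Sigma h_\mu((Su)_\mu,v_\mu)\tau_\mu dx$. So the problem is well posed.
Since $\Pi_D=0$, we have $d_i=0$, $z_{2i}=b_i$, and $z_{2i+1}=0$. The formulas now
follow from Theorem \ref{main}. For $n\le3$ they reduce to \cite[Theorem 4.3]{GK}.
\qed

\section{Real analytic data}\label{S5}

For smooth data, the coefficients can grow arbitrarily fast
\cite[Theorem 1.6]{BGK}. For real analytic data with Dirichlet or Neumann conditions,
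\cite[Theorem 1.5]{BGK} bounds the $n$th boundary term by $C^n$ times a universal
constant depending on $n$ and $m$, whose size is left open. Examples with factorial
growth are given in \cite{BGK,TS}. We show that such examples exhibit the largest
possible rate.

Let $\partial M$ consist of $s\ge1$ copies of $\Sigma$. We assume that $M$, $V$, $D$,
$\phi$, $\rho$, and the identifications with $\Sigma$ are real analytic up to the
boundary. We also assume that, on $\bigoplus_\mu V_\mu|_\Sigma$, the projection $\Pi_R$
is a real analytic endomorphism and $S$ is a real analytic differential operator of
order at most one. This includes $\B_1$ and $\B_2$ with analytic coefficients. For
$s=1$, it includes Dirichlet, Robin, and mixed conditions.

\begin{theorem}\label{analytic}
Let $(D,\B)$ be well posed and real analytic in this sense. There are positive
constants $C$, $c$, $t_0$ such that, for $0<t\le t_0$:
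\begin{enumerate}
\item $|\beta(t)-\sum_{n<N}\beta_nt^{n/2}|\le C^{N+1}\Gamma(1+\frac N2)\,t^{N/2}$
for all $N\ge1$.
\smallskip
\item $|\beta_n|\le C^{n+1}\Gamma(1+\frac n2)$ for all $n\ge0$.
\smallskip
\item $|\beta(t)-\sum_{n<\lfloor c/t\rfloor}\beta_nt^{n/2}|\le Ce^{-c/t}$.
\end{enumerate}
The bounds {\rm(1)} and {\rm(2)} are sharp up to the value of $C$. Indeed, take the
scalar Laplacian on two copies of the unit disk, with the condition $\B_1$ for
$\kappa_\pm=1$ and $U=0$, and take $\phi=\rho=(1,-1)$. Then
$$\beta_n\ge\frac{4\sqrt\pi}{n(n-1)}\,\Gamma\Big(\frac{n+1}2\Big)
\quad\text{for all }n\ge3 .$$
\end{theorem}

In the proof, $C$ may change from line to line, but it never depends on $i$, $j$, $n$,
$N$, $k$, or $t$. Our aim is to show that one may take $B_N=C^{N+1}N!$ in (\ref{BN}).

We first estimate $w_j$ and $F_j$, using the weighted norms of Nagumo \cite{N}. We
regard the $s$ collars as one collar $\Sigma\times[0,\epsilon]$ which carries the
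bundle $\bigoplus_\mu V_\mu|_\Sigma$. Take analytic coordinates $x$ centered at a
point of $\Sigma$, and an analytic frame. For complex $(x,r)$, put
$$\delta(x,r):=\delta_0-\max_a|x_a|-|r| .$$
Here $\delta_0\in(0,1]$ is so small that $\phi$, $\rho$, $J^{\pm1/2}$, and the
coefficients of all the operators in (\ref{F}) are bounded and holomorphic on
$\{\delta>0\}$. For $X$ holomorphic on this set, let $\|X\|_j:=\sup\delta^j|X|$. Then
$\|X\|_{j+1}\le\|X\|_j$ and $\|X|_{r=0}\|_j\le\|X\|_j$. Moreover, for any coordinate
derivative $\partial$,
\begin{equation}\label{nagumo}
\|\partial X\|_{j+1}\le e(j+1)\|X\|_j,\qquad
\Big\|\int_0^rX\,dr'\Big\|_{j+1}\le\frac{\|X\|_{j+2}}{j+1}.
\end{equation}
The first inequality is Cauchy's estimate on a disk of radius $\delta/(j+1)$. The
second follows by integrating $\delta^{-j-2}$ along the segment from $0$ to $r$.

The first inequality gives $\|w_{j+2}\|_{j+2}\le C(j+1)(j+2)\|w_j\|_j$, and hence
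$\|w_j\|_j\le C^{j+1}j!$. The same argument applies near interior points of $M$. In
(\ref{F}), the two derivatives in $H$ are compensated by one integration. So
(\ref{nagumo}) yields, for $j\ge1$,
$$\|F_j\|_j\le C^{j+1}j!+Cj\,\|F_{j-1}\|_{j-1}.$$
By induction, $\|F_j\|_j\le C^{j+1}j!$. We cover $M$ by finitely many charts, shrink
$\epsilon$, and apply Cauchy's estimates where $\delta\ge\delta_0/2$. This gives
\begin{equation}\label{gevrey}
\sup_M|w_j|\le C^{j+1}j!,\qquad
\sup_{0\le r\le\epsilon}\|\partial_r^iF_j\|_{C^2(\Sigma)}\le C^{i+j+1}\,i!\,j! .
\end{equation}

Next we estimate the error in (\ref{approx}). On the support of $\theta'$, and for
$j\le N$,
$$|e^{-kr}|\le e^{-\epsilon|k|/3}\le(N-j)!\,(\epsilon|k|/3)^{j-N}.$$
We also have $j!\,(N-j)!\le N!$. Thus (\ref{error}) and (\ref{gevrey}) show that
$|(D+k^2)u_N-\phi|\le C^{N+1}N!\,|k|^{-N}$. Put
$g_j(r):=\int_{\partial M}J^{1/2}F_j\cdot\rho$, the integrand being taken at level
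$r$. Up to an error of at most $C^{N+1}N!\,|k|^{-N}$, we then have
\begin{equation}\label{watson}
\RR(k)=\sum_{j\le N}k^{-j-2}\Big\{\int_Mw_j\cdot\rho
+\int_0^\infty e^{-kr}\theta(r)g_j(r)\,dr\Big\}.
\end{equation}
By (\ref{gevrey}) and the analyticity of $J^{1/2}\rho$, we have
$|g_j^{(i)}|\le C^{i+j+1}i!\,j!$ on $[0,\epsilon]$. Let
$T_j:=\sum_{i<N-j}g_j^{(i)}(0)r^i/i!$. Then
$$|\theta g_j-T_j|\le C^{N+1}j!\,r^{N-j}\quad\text{for all }r\ge0 .$$
For $r\le\epsilon/2$ this is Taylor's theorem. For $r\ge\epsilon/2$, one bounds each
term separately, using $r^i\le(2/\epsilon)^{N-j-i}r^{N-j}$. Replacing $\theta g_j$ by
$T_j$ therefore changes the $j$th term of (\ref{watson}) by at most
$C^{N+1}j!\,(N-j)!\,|k|^{-N-3}$. We conclude that
$$\Big|\RR(k)-\sum_{n\le N}R_nk^{-n-2}\Big|\le C^{N+1}N!\,|k|^{-N},\qquad
R_n:=\int_Mw_n\cdot\rho+\sum_{i+j=n-1}g_j^{(i)}(0).$$
Asymptotic expansions are unique, so $R_n=\Gamma(1+\frac n2)\beta_n$. Moreover
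$|R_n|\le C^{n+1}n!$. We apply the last display with $N+2$ in place of $N$, and move
the three terms with $n\ge N$ into the error. This proves (\ref{BN}) with
$B_N=C^{N+1}N!$.

Now (\ref{tauber}) gives $|e_N(t)|\le C(C^2Nt)^{N/2}$. Stirling's formula yields (1),
and letting $t\downarrow0$ yields (2). With $c:=(eC)^{-2}$ and
$N:=\lfloor c/t\rfloor\ge1$, the same inequality gives $|e_N(t)|\le Ce^{-N}$, which
proves (3).

Finally, consider the two disks. Here $d_0=(1,-1)$, and all the other $d_i$ and all the
$b_i$ vanish. By symmetry $z_j=0$. For $n\ge1$, Theorem \ref{transmittal} thus gives
$$\Gamma(1+\tfrac n2)\beta_n=-2\int_{S^1}\Lambda_{n-1}1 .$$
Since $J=1-r$, the operator $Q(r)$ acts on constants as $-\frac14(1-r)^{-2}$. So
$Q_j1=-\frac14(j+1)!$, and every term of (\ref{Lambda}), applied to $1$, is negative.
Keeping only the term $q=1$, we find $-\Lambda_{n-1}1\ge2^{-n}(n-2)!$ for $n\ge3$. The
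stated lower bound follows from the duplication formula
$\sqrt\pi\,n!=2^n\Gamma(\frac{n+1}2)\Gamma(1+\frac n2)$. This completes the proof of
Theorem \ref{analytic}. \qed

\medskip
The argument does not identify the smallest admissible $C$ in terms of the geometry,
and we leave that question open.

\begin{thebibliography}{99}
\bibitem{AS} I. Avramidi and R. Schimming, {\it A new explicit expression for the
Korteweg--de Vries hierarchy}, Math. Nachr. {\bf 219} (2000), 45--64;
arXiv:solv-int/9710009.

\bibitem{BGR} C. Bardos, D. Grebenkov, and A. Rozanova-Pierrat, {\it Short time heat
diffusion in compact domains with discontinuous transmission boundary conditions},
Math. Models Methods Appl. Sci. {\bf 26} (2016), 59--110; arXiv:1509.02095.

\bibitem{BDG} M. van den Berg, S. Desjardins, and P. Gilkey, {\it Functorality and heat
content asymptotics for operators of Laplace type}, Topol. Methods Nonlinear Anal.
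{\bf 2} (1993), 147--162.

\bibitem{BG} M. van den Berg and P. Gilkey, {\it Heat content asymptotics of a
Riemannian manifold with boundary}, J. Funct. Anal. {\bf 120} (1994), 48--71.

\bibitem{BG2} M. van den Berg and P. Gilkey, {\it Heat flow out of a compact manifold},
J. Geom. Anal. {\bf 25} (2015), 1576--1601; arXiv:1306.6257.

\bibitem{BGK} M. van den Berg, P. Gilkey, and K. Kirsten, {\it Growth of heat trace and
heat content asymptotic coefficients}, J. Funct. Anal. {\bf 261} (2011), 2293--2322;
arXiv:1105.1762.

\bibitem{CG} S. Clark and F. Gesztesy, {\it Weyl--Titchmarsh $M$-function asymptotics
for matrix-valued Schr\"odinger operators}, Proc. London Math. Soc. {\bf 82} (2001),
701--724; arXiv:math/9905070.

\bibitem{G} P. Gilkey, {\it Asymptotic formulae in spectral geometry}, Chapman \&
Hall/CRC, 2004.

\bibitem{GK} P. Gilkey and K. Kirsten, {\it Heat content asymptotics with transmittal
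and transmission boundary conditions}, arXiv:math-ph/0206022.

\bibitem{GKP} P. Gilkey, K. Kirsten, and J.-H. Park, {\it Heat content asymptotics for
spectral boundary conditions}, arXiv:math-ph/0209012.

\bibitem{K} T. Kato, {\it Perturbation theory for linear operators}, second edition,
Springer, 1976.

\bibitem{N} M. Nagumo, {\it \"Uber das Anfangswertproblem partieller
Differentialgleichungen}, Japan. J. Math. {\bf 18} (1942), 41--47.

\bibitem{S} A. Savo, {\it Uniform estimates and the whole asymptotic series of the heat
content on manifolds}, Geom. Dedicata {\bf 73} (1998), 181--214.

\bibitem{TS} I. Trav\v{e}nec and L. \v{S}amaj, {\it High orders of Weyl series for the
heat content}, Proc. R. Soc. A {\bf 467} (2011), 2479--2499.

\bibitem{VL} M. I. Vishik and L. A. Lyusternik, {\it Regular degeneration and boundary
layer for linear differential equations with small parameter}, Uspekhi Mat. Nauk
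{\bf 12} (1957), no.~5, 3--122.
\end{thebibliography}
\end{document}
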